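\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\renewcommand\P{{\mathbb P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Ambient Lipschitz geometry of complex surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the outer Lipschitz geometry and the embedded topological type of a complex hypersurface, taken together, do not determine its ambient Lipschitz geometry. This fails already for normal surface singularities in $\C^3$, and for smooth affine surfaces at infinity.
\end{abstract}

\maketitle

\section{Introduction}

A singularity can be classified as a metric space, as a topologically embedded subset, or with both structures at once. This paper compares the three classifications for complex hypersurfaces. Subsets of $\C^n$ carry the restriction of the Euclidean distance, and a bijection is \textbf{bilipschitz} when it and its inverse are Lipschitz. No definability or orientation condition is imposed on the maps. We begin by fixing the terminology.

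\begin{definition}
Let $(X,0)$ and $(X',0)$ be germs of subsets of $\C^n$. They have the same
\begin{itemize}
\item \textbf{outer Lipschitz geometry} if some germ of homeomorphism $(X,0)\to(X',0)$ is bilipschitz;
\item \textbf{embedded topological type} if some germ of homeomorphism of $(\C^n,0)$ sends $X$ onto $X'$;
\item \textbf{ambient Lipschitz geometry} if some germ of bilipschitz homeomorphism of $(\C^n,0)$ sends $X$ onto $X'$.
\end{itemize}
\end{definition}

The third relation implies the other two. Fernandes and Jelonek asked about the converse (see \cite{BG}): \emph{if two germs have the same outer Lipschitz geometry and the same embedded topological type, must they have the same ambient Lipschitz geometry?}

Birbrair and Gabrielov \cite{BG} gave a negative answer for real semialgebraic surfaces in $\R^3$ and $\R^4$. Their examples led to a metric knot theory \cite{BG2}, and the normally embedded real case was later studied in \cite{BM,BDMS}. These counterexamples are made by cutting and pasting real pieces, an operation which has no holomorphic counterpart.

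Complex germs are much more rigid. For plane curves the three relations coincide, by the work of Pham and Teissier \cite{PT}, Fernandes \cite{Fer}, and Neumann and Pichon \cite{NP1}. For surfaces in $\C^3$, Neumann and Pichon \cite{NP2} showed that the outer Lipschitz geometry does not determine the embedded topological type. Their two surfaces are thus already told apart by topology. To our knowledge, the question above has remained open for complex analytic germs. Our main result settles it.

\begin{theorem}\label{local}
For every $r\geq1$ there are $2^r$ algebraic surface germs $(X_I,0)\subset(\C^3,0)$, indexed by the subsets $I\subset\{1,\dots,r\}$, each with an isolated singularity of multiplicity $15r$, such that:
\begin{enumerate}
\item\label{top} all the $X_I$ belong to one connected $\mu^*$-constant family and have the same embedded topological type, and their tangent cones also have the same embedded topological type;
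\item\label{out} all the $X_I$ have the same outer Lipschitz geometry;
\item\label{amb} if $I\neq J$, then $X_I$ and $X_J$ have different ambient Lipschitz geometries, and so do $X_I\times\C^{n-3}$ and $X_J\times\C^{n-3}$ in $(\C^n,0)$, for every $n\geq3$.
\end{enumerate}
\end{theorem}

So the question has a positive answer for complex hypersurfaces in $\C^n$ exactly when $n\leq2$. Among isolated hypersurface singularities, one embedded topological type contains only finitely many ambient Lipschitz geometries (Remark \ref{finite}). The theorem shows that their number can be exponential in the multiplicity even when the outer geometry is fixed.

The same question makes sense for the Lipschitz geometry at infinity of Fernandes and Sampaio \cite{FS}.

\begin{definition}
Two subsets $Y,Y'\subset\C^n$ have the same \textbf{outer Lipschitz geometry at infinity} if there are compact sets $B,B'\subset\C^n$ and a bilipschitz map $Y\setminus B\to Y'\setminus B'$. They have the same \textbf{ambient Lipschitz geometry at infinity} if this map can be chosen to extend to a bilipschitz map $\C^n\setminus B\to\C^n\setminus B'$.
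\end{definition}

\begin{theorem}\label{infinity}
For every $r\geq1$ there are $2^r$ smooth affine surfaces $Y_I\subset\C^3$ of degree $15r$ such that:
\begin{enumerate}
\item any $Y_I$ is sent onto any $Y_J$ by a homeomorphism of $\C^3$;
\item all the $Y_I$ have the same outer Lipschitz geometry at infinity;
\item if $I\neq J$, then $Y_I$ and $Y_J$ have different ambient Lipschitz geometries at infinity.
\end{enumerate}
\end{theorem}

Both families are built from projective plane curves. Each curve contains two lines which are exchanged by a symmetry of its combinatorics, but by no homeomorphism of the ambient space. On the two lines we place two singular points which have the same topology, but which the outer metric of the surface tells apart. The embedded topology recognizes the lines and the outer geometry recognizes the points. An ambient bilipschitz map has to respect both, so it remembers which point lies on which line.

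Section \ref{curves} contains the construction of the curves and of the surfaces. Items (\ref{top}) and (\ref{out}) of both theorems are proved in Sections \ref{topology} and \ref{outer}. In Section \ref{tripods} we introduce the metric invariant which separates the two kinds of singular points, and in Section \ref{ambient} we use it to prove item (\ref{amb}).

\section{Arrangements of cubics, lines and conics}\label{curves}

In this section we construct the plane curves and describe their singular points. For a subvariety $D\subset\P^2$, we write $K(D)\subset\C^3$ for the affine cone over $D$.

Let $\omega=e^{2\pi i/3}$ and let $E$ be the smooth cubic $x^3+y^3+z^3=6xyz$. We use the following four flexes $F_i$ of $E$ and their tangent lines $L_i=\{\ell_i=0\}$:
\begin{align*}
F_1&=[0:1:-1], & \ell_1&=2x+y+z,\\
F_2&=[-1:0:1], & \ell_2&=x+2y+z,\\
F_3&=[1:-1:0], & \ell_3&=x+y+2z,\\
F_4&=[1:-\omega:0], & \ell_4&=x+\omega^2y+2\omega z.
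\end{align*}
The determinants of the four triples of forms $\ell_i$ are $4$, $7\omega$, $4+5\omega$ and $4-\omega$, so no three of the lines are concurrent. The line $x+y+z=0$ contains $F_1,F_2,F_3$ and does not contain $F_4$. We put $A=E\cup L_1\cup\dots\cup L_4$.

The four lines play the same role in the combinatorics of $A$. However, Artal \cite{Artal} discovered that the embedded topology sees whether three flexes are collinear. The next lemma is a version of this fact for cones, and its proof is the splitting argument of \cite{Shirane,BGST}.

\begin{lemma}\label{cubic}
For $i=3,4$, let $\Lambda_i=K(L_1\cup L_2\cup L_i)$. The restriction map
$$H^1(\C^3\setminus\Lambda_i;\Z/3)\longrightarrow H^1(K(E)\setminus\Lambda_i;\Z/3)$$
is injective for $i=4$ and is not injective for $i=3$.
\end{lemma}

\begin{proof}
We have $\C^3\setminus\Lambda_i\cong(\C^*)^3$. So the classes on the left are given by the winding numbers modulo $3$ of the monomials $m=\ell_1^a\ell_2^b\ell_i^c$ with $a,b,c\in\{0,\pm1\}$. The class of $m$ restricts to zero exactly when $m$ has a continuous cube root on $K(E)\setminus\Lambda_i$.

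The forms $\ell_1\ell_2\ell_3$ and $(x+y+z)^3$ cut the same divisor on $E$, so they are proportional on $K(E)$. This gives a non-zero element of the kernel for $i=3$.

Let $i=4$ and suppose that $m\neq1$ has a cube root $\phi$. Restricting $\phi$ to punctured lines through the origin, we see that $a+b+c=3e$ with $e\in\Z$ and that $\phi$ is homogeneous of degree $e$. Hence $\phi$ is a meromorphic section of $\mathcal O_E(e)$ with divisor $aF_1+bF_2+cF_4$. If $e=0$, then $\phi$ is a function on $E$ with a single simple pole, which is impossible in genus one. If $e=\pm1$, then $F_1+F_2+F_4\in|\mathcal O_E(1)|$, so these three points are collinear, which is false.
\end{proof}

\begin{definition}
Let $P$ be a point of a line $L\subset\P^2$ and let $\lambda\in\C\setminus\{0,1\}$. A \textbf{marker of modulus $\lambda$} at $(P,L)$ is the image of the ordered pair of smooth conics
$$vw=u^2,\qquad vw=\lambda u^2+v^2$$
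by a projective transformation sending $[u:v:w]=[0:0:1]$ to $P$ and $\{v=0\}$ to $L$. The marker and the point $P$ are called \textbf{harmonic} if $\lambda=-1$ and \textbf{equianharmonic} if $\lambda=e^{\pi i/3}$.
\end{definition}

The two conics meet $L$ only at $P$. They meet each other with multiplicity $2$ at $P$ and transversally at two further points.

Fix $r\geq1$. We first place projective copies $A_k=E_k\cup L_{k,1}\cup\dots\cup L_{k,4}$ of $A$ in a chain, for $k=1,\dots,r$. Let $A_1=A$. Given $A_1,\dots,A_k$, let $L_{k+1,1}$ be a general line through the node $O_k=L_{k,1}\cap L_{k,2}$, and let $A_{k+1}$ be the image of $A$ by a general projective transformation sending $L_1$ to $L_{k+1,1}$. The stabilizer of a line acts transitively on the line and on its complement. So Kleiman's transversality theorem \cite{Kleiman} shows that different copies meet only at nodes of $A_1\cup\dots\cup A_r$, except for the ordinary triple points $O_1,\dots,O_{k},\dots,O_{r-1}$.

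Next, for $k=1,\dots,r$ and $i=3,4$, fix a point $P_{k,i}\in L_{k,i}$ which is smooth on $A_1\cup\dots\cup A_r$. Adding one marker at each $(P_{k,i},L_{k,i})$, we get a curve of degree $d=15r$. Its \textbf{prescribed points} are the $r-1$ triple points, the $4r$ flexes and the $2r$ points $P_{k,i}$.

\begin{definition}
Such a curve is \textbf{admissible} if its components are distinct, each prescribed point lies only on the components assigned to it by the construction, and all the other singular points are nodes.
\end{definition}

A marker at a given $(P,L)$ is specified by $\lambda$ and by an element of a coset of a Borel subgroup of $\mathrm{GL}_3(\C)$. So the choices of the $2r$ markers are parametrized by a smooth irreducible variety $T$. For $\tau\in T$ we denote by $C_\tau$ the corresponding curve, and by $g_\tau$ the product of the equations of its components.

\begin{lemma}\label{admissible}
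The set of $\tau\in T$ such that $C_\tau$ is admissible is Zariski open. It contains points with any given values of the $2r$ moduli.
\end{lemma}

\begin{proof}
Having distinct components is an open condition. From the intersection cycle of each pair of components, subtract the part imposed by the construction at the prescribed points. What remains is an effective zero-cycle depending algebraically on $\tau$. The curve is admissible exactly when the sum of these cycles is reduced and avoids the prescribed points, and this is again an open condition.

For the existence, we add the markers one at a time. The stabilizer of $(P,L)$ acts transitively on $\P^2\setminus L$, and a marker meets $L$ only at $P$. By Kleiman's theorem, away from $P$ a general marker of given modulus avoids the prescribed points, and meets the curve already constructed transversally, at points which are smooth on both.
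\end{proof}

For each $I\subset\{1,\dots,r\}$ we choose an admissible curve $C_I=\{g_I=0\}$ with the following markers:
\begin{center}
\begin{tabular}{c|cc}
 & $P_{k,3}$ & $P_{k,4}$\\ \hline
$k\in I$ & harmonic & equianharmonic\\
$k\notin I$ & equianharmonic & harmonic
\end{tabular}
\end{center}
After a linear change of coordinates, the line $L_\infty=\{z=0\}$ meets each $C_I$ in $d$ distinct points. We identify $q\in\C^2$ with $[q:1]\in\P^2\setminus L_\infty$ and write $G_I(q)=g_I(q,1)$. The surfaces of Theorems \ref{local} and \ref{infinity} are
\begin{equation}\label{surfaces}
X_I=\{g_I(x,y,z)=z^{d+1}\},\qquad Y_I=\{g_I(x,y,z)=1\}.
\end{equation}
The surface $Y_I$ is smooth by Euler's identity. Since $z$ vanishes at no singular point of $C_I$, the germ $(X_I,0)$ is a superisolated singularity \cite{ALM}. In particular it is isolated, its multiplicity is $d$ and its tangent cone is $K(C_I)$.

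\begin{example}
For $r=1$ there are two curves of degree $15$, each made of one cubic, four lines and four conics. Besides the four flexes and the two points $P_{1,i}$, each curve has $74$ nodes. By formula (\ref{mustar}) below, both surface germs have Milnor number $14^3+4\cdot5+2\cdot10+74=2858$.
\end{example}

We will need normal forms for the functions $G_I$, and not only for their zero sets.

\begin{lemma}\label{normal}
At a singular point of $C_I$ there are local holomorphic coordinates $(u,v)$ in which $G_I$ equals
$$uv,\qquad u^3+v^3,\qquad v^2-u^6\qquad\text{or}\qquad H_\lambda=v(v-u^2)(v-\lambda u^2),$$
according as the point is a node, a point $O_k$, a flex or a point $P_{k,i}$ of modulus $\lambda$. In the first three cases the branches can be matched with those of the normal form in any order. In the last case the line and the two conics can be matched with $v=0$, $v=u^2$ and $v=\lambda u^2$, in this order.
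\end{lemma}

\begin{proof}
In suitable coordinates $G_I$ is semi-quasihomogeneous, with the stated polynomial as principal part. Normalize the weights so that this part has degree $1$. By Arnold's theorem \cite[Section 12.6]{AGV}, a semi-quasihomogeneous germ is right equivalent to its principal part if the Milnor algebra of that part vanishes in degrees greater than $1$. The top degree of the Milnor algebra is that of the Hessian, which here is $0$, $2/3$, $2/3$ and $1$, respectively. This gives the normal forms.

In the first three cases, every permutation of the branches is induced by a linear map preserving the normal form. In the last case, the line and the conics are sent to the curves $v=c_ju^2$, where $(c_0,c_1,c_2)$ is a permutation of $(0,1,\lambda)$. A change of coordinates acts on the quadratic coefficients of mutually tangent branches by a common affine map. So $(c_0,c_1,c_2)$ is the image of $(0,1,\lambda)$ by some map $c\mapsto ac+b$. If $\beta^6a^3=1$, the automorphism $(u,v)\mapsto(\beta u,\beta^2(av+bu^2))$ preserves $H_\lambda$ and induces this permutation. We compose with its inverse.
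\end{proof}

\begin{remark}\label{twoforms}
We have $H_{-1}=v^3-u^4v$. For $\lambda=e^{\pi i/3}$ and $c=(1+\lambda)/3$ we have $H_\lambda=(v-cu^2)^3+c^3u^6$, which is right equivalent to $v^3+u^6$.
\end{remark}

\section{Equisingularity determines the embedded topological type}\label{topology}

Here we deform the moduli of the markers, which has no effect on the topology.

\begin{proof}[Proof of (\ref{top}) of Theorems \ref{local} and \ref{infinity}]
Let $T^\circ\subset T$ be the set of $\tau$ such that $C_\tau$ is admissible and meets $L_\infty$ in $d$ distinct points. By Lemma \ref{admissible} it is Zariski open in $T$, hence connected, and it contains the parameters of all the $C_I$. Over $T^\circ$, the singular points of $C_\tau$ depend locally holomorphically on $\tau$ and have constant Milnor numbers and multiplicities.

Consider the superisolated germs $\{g_\tau=z^{d+1}\}$, $\tau\in T^\circ$. Their Milnor number is given by the formula of Iomdin and L\^e (see \cite{ALM}), and a general plane section is an ordinary $d$-fold point. So Teissier's sequence $\mu^*$ is
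\begin{equation}\label{mustar}
\mu^{(3)}=(d-1)^3+\sum_{p\in C_\tau}\mu(C_\tau,p),\qquad \mu^{(2)}=(d-1)^2,\qquad\mu^{(1)}=d-1,
\end{equation}
and it does not depend on $\tau$. A $\mu^*$-constant family of isolated hypersurface singularities satisfies the Whitney conditions \cite{Teissier}, so it has constant embedded topological type by Thom's first isotopy lemma \cite{Mather}. This proves the assertions on the germs $X_I$.

Now join the parameters of $C_I$ and $C_J$ by a path in $T^\circ$, with curves $C_s=\{g_s=0\}$, $s\in[0,1]$. The same two results, applied to the plane curves, give an isotopy $h_s$ of $\P^2$ with $h_0=\mathrm{id}$ and $h_s(C_I)=C_s$. Lift it to the Hopf bundle $S^5\to\P^2$ and extend it by homogeneity. We obtain an isotopy $\hat h_s$ of $\C^3$ which starts at the identity and commutes with multiplication by complex scalars. The homeomorphism $\hat h_1$ sends $K(C_I)$ onto $K(C_J)$, which proves the assertion on the tangent cones.

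It remains to treat the surfaces $Y_I$. The quotients $(g_s\circ\hat h_s)/g_I$ form a homotopy of continuous maps $\P^2\setminus C_I\to\C^*$ starting at the constant $1$. Hence $g_J\circ\hat h_1=e^{db}g_I$ off $K(C_I)$, for a continuous function $b\colon\P^2\setminus C_I\to\C$.

On a line through the origin not contained in $K(C_I)$, let $R_0$ and $R_1$ be the radii of the circles $|g_I|=1$ and $|g_J\circ\hat h_1|=1$, and put $\rho=\frac12\min(R_0,R_1)$. On this line define $N(p)=e^{-\theta b}p$, where $\theta=0$ for $|p|\leq\rho$, $\theta=1$ for $|p|\geq R_0$, and $\theta$ is an affine function of $\log|p|$ in between. Since $|e^{-b}|R_0=R_1>\rho$, this is a homeomorphism of the line, and it depends continuously on the line. The radius $\rho$ tends to infinity as the line approaches $C_I$. So $N$ extends to a homeomorphism of $\C^3$ which is the identity near $K(C_I)$. On each line, $\hat h_1\circ N$ sends the $d$ solutions of $g_I=1$ to the $d$ solutions of $g_J=1$ on the image line. Thus it sends $Y_I$ onto $Y_J$.
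\end{proof}

\section{Local normal forms determine the outer Lipschitz geometry}\label{outer}

In this section we exchange the lines $L_{k,3}$ and $L_{k,4}$ by a map which is defined only near the curves. Neumann and Pichon \cite{NP2} showed that the outer geometry of a superisolated singularity is determined by the combinatorics of its tangent cone and by local data at the singular points. The next lemma is a variant of their result which keeps the equations, so that it also applies at infinity. As in Targino's classification of affine plane curves \cite{Targino}, local maps at the singular points and at the points at infinity are joined by means of the classification of compact surfaces.

\begin{lemma}\label{conic}
For all $I$ and $J$ there is a diffeomorphism $\Psi$ from a $\C^*$-invariant neighborhood of $K(C_I)\setminus\{0\}$ onto a $\C^*$-invariant neighborhood of $K(C_J)\setminus\{0\}$ such that
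$$\Psi(tp)=t\Psi(p)\ \text{ for } t\in\C^*,\qquad g_J\circ\Psi=g_I,\qquad z\circ\Psi=z.$$
\end{lemma}

\begin{proof}
We start by matching the two curves. Their components carry the same labels. Let $\sigma$ be the bijection from the components of $C_I$ to those of $C_J$ which preserves the labels, except that, when $k$ lies in exactly one of $I$ and $J$, it exchanges $L_{k,3}$ and its two conics with $L_{k,4}$ and its two conics. Then $\sigma$ preserves degrees. It is compatible with a bijection $\varphi$ between the prescribed points which preserves their types and the moduli of the markers. By B\'ezout's theorem, corresponding pairs of components share the same number of nodes, and corresponding components have the same number of points on $L_\infty$. So $\varphi$ extends to a bijection $\Sigma_I\to\Sigma_J$ preserving incidence with the components, where $\Sigma_I$ is the set of singular points of $C_I\cup L_\infty$.

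For each $p\in\Sigma_I$ there is a biholomorphic germ $\psi_p\colon(\P^2,p)\to(\P^2,\varphi(p))$ which sends each component $D$ through $p$ to $\sigma(D)$ and satisfies $G_J\circ\psi_p=G_I$. For $p\notin L_\infty$ this follows from Lemma \ref{normal}. For $p\in L_\infty$, take linear forms $l$ and $l'$ which do not vanish at $p$ and at $\varphi(p)$, respectively. By transversality, $(g_I/l^d,z/l)$ and $(g_J/l'^d,z/l')$ are systems of local coordinates, and we let $\psi_p$ identify them. It preserves the function $G=g/z^d$.

For each component $D$ of $C_I$, the curves $D$ and $\sigma(D)$ are smooth of the same degree, so they are closed oriented surfaces of the same genus. By the disk theorem \cite[Chapter 8, Section 3]{Hirsch}, some diffeomorphism $D\to\sigma(D)$ agrees with $\psi_p$ near each $p\in D\cap\Sigma_I$. Together these diffeomorphisms form a homeomorphism $\psi_C\colon C_I\to C_J$.

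We extend $\psi_C$ to a neighborhood of $C_I$. Put $C_I^\circ=C_I\setminus\Sigma_I\subset\C^2$, and let $\pi_I$ be a smooth retraction of a neighborhood of $C_I^\circ$ onto $C_I^\circ$. The function $G_I$ is a submersion along $C_I^\circ$. So $(\pi_I,G_I)$ is a diffeomorphism from a neighborhood of $C_I^\circ$ onto a neighborhood of $C_I^\circ\times\{0\}$ in $C_I^\circ\times\C$. We do the same for $J$.

Choose small disjoint neighborhoods $U_p$ of the points $p\in\Sigma_I$, such that $\psi_p$ is defined on $U_p$ and equals $\psi_C$ on $U_p\cap C_I$. Let $\chi\colon\P^2\to[0,1]$ be smooth, supported in $\bigcup U_p$ and equal to $1$ near $\Sigma_I$. Near $C_I^\circ$ define
$$R=\pi_J\circ\bigl(\chi\,\psi_p+(1-\chi)\,\psi_C\circ\pi_I\bigr),\qquad \psi=(\pi_J,G_J)^{-1}\circ(R,G_I),$$
where the sum is taken in $\C^2$ and its first term is present only on $U_p$. The sum equals $\psi_C$ on $C_I^\circ$, so these maps are defined near $C_I^\circ$ and restrict to $\psi_C$ on it. Moreover $G_J\circ\psi=G_I$, and $\psi$ is a local diffeomorphism along $C_I^\circ$.

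Where $\chi=1$ we have $\psi=\psi_p$. Thus $\psi$ and the $\psi_p$ glue to a smooth map $\psi$ on a neighborhood of $C_I$ in $\P^2$. It is injective on the compact set $C_I$ and is a local diffeomorphism at each point of $C_I$. After shrinking, it is therefore a diffeomorphism from a neighborhood of $C_I$ onto a neighborhood of $C_J$.

Finally, put $\Psi(tq,t)=(t\psi(q),t)$ for $t\in\C^*$ and $q\in\C^2$ in the domain of $\psi$. This map is homogeneous and preserves $z$, and $g_J(\Psi(tq,t))=t^dG_J(\psi(q))=g_I(tq,t)$. Near $p\in C_I\cap L_\infty$, the map $\psi_p$ identifies $z/l$ with $z/l'$. So there $\Psi$ is the lift of $\psi_p$ determined by $l'\circ\Psi=l$, and it extends across $z=0$ as a diffeomorphism.
\end{proof}

\begin{proof}[Proof of (\ref{out}) of Theorems \ref{local} and \ref{infinity}]
Let $V$ be the cone over a small compact neighborhood of $C_I$, and put $\Psi(0)=0$. We claim that $\Psi|_V$ is bilipschitz. By homogeneity, $|\Psi(p)|/|p|$ is bounded above and below on $V\setminus\{0\}$, and it suffices to consider pairs with $|p'|\leq|p|=1$. If $|p'|\leq\epsilon$, with $\epsilon>0$ small and fixed, then $|p-p'|$ and $|\Psi(p)-\Psi(p')|$ are both comparable to $1$. Otherwise both points lie in the compact set $V\cap\{\epsilon\leq|\cdot|\leq1\}$, on which a diffeomorphism is bilipschitz. This proves the claim.

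The quotient $|g_I(p)|/|p|^d$ tends to $0$ as $p\to0$ in $X_I$ and as $p\to\infty$ in $Y_I$. So $V$ contains $X_I$ near the origin and $Y_I$ near infinity. The same holds for $\Psi(V)$ with $X_J$ and $Y_J$. Since $\Psi$ preserves the equations (\ref{surfaces}), it sends $X_I\cap V$ onto $X_J\cap\Psi(V)$ and $Y_I\cap V$ onto $Y_J\cap\Psi(V)$.
\end{proof}

\section{Outer Lipschitz geometry detects the equianharmonic points}\label{tripods}

The equianharmonic member of the family $H_\lambda$ is known to be exceptional for equisingularity problems; see Brian\c con and Speder \cite{BS} and Henry and Parusi\'nski \cite{HP}. Also, superisolated singularities with the same combinatorics and different outer geometries appear in \cite{NP2}, where they are distinguished by their polar curves. We need an invariant which is attached to a single tangent direction and is preserved by arbitrary bilipschitz maps.

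We treat both theorems at once, with the following notation.
\begin{itemize}
\item In the local case, $W=\C^{n-3}$, $Z_I=X_I\times W$, $\kappa=1$, and $(r_j)$ is a sequence of positive numbers tending to $0$.
\item At infinity, $n=3$, $W=\{0\}$, $Z_I=Y_I$, $\kappa=-d$, and $(r_j)$ is a sequence of positive numbers tending to $\infty$.
\end{itemize}
In both cases $\eta_j=r_j^{\kappa/6}$ tends to $0$. We put $\delta_j=r_j\eta_j^{3/2}$, so that $\delta_j=o(r_j)$. We write $a_j=\Theta(b_j)$ if $a_j/b_j$ lies between two positive constants for large $j$. The \textbf{inner distance} $d_{\mathrm{inn}}$ between two points of a set is the infimum of the lengths of the paths joining them in the set.

\begin{definition}
Let $e\in\C^n\setminus\{0\}$. A \textbf{tripod} of $Z_I$ at $e$ is a sequence of triples $(p_j^1,p_j^2,p_j^3)$ of points of $Z_I$ such that $p_j^a/r_j\to e$ and, for all $a\neq b$,
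$$|p_j^a-p_j^b|=o(\delta_j),\qquad d_{\mathrm{inn}}(p_j^a,p_j^b)=\Theta(\delta_j).$$
\end{definition}

The last condition only involves paths of length $O(\delta_j)$. So it only depends on the part of $Z_I$ at distance $o(r_j)$ from $r_je$.

\begin{lemma}\label{detect}
Let $P$ be one of the points $P_{k,i}$ of $C_I$ and let $e\in(K(P)\setminus\{0\})\times W$. Whatever the sequence $(r_j)$, the set $Z_I$ has a tripod at $e$ if and only if $P$ is equianharmonic.
\end{lemma}

\begin{proof}
We first reduce to a fixed affine curve. By Lemma \ref{normal} and Remark \ref{twoforms}, there are coordinates $(u_0,v_0)$ at $P$ with $G_I=H(u_0,v_0)$, where $H=v^3+u^6$ if $P$ is equianharmonic and $H=v^3-u^4v$ if $P$ is harmonic. Write the points near $e$ as $(tq,t,w)$ with $q\in\C^2$, $t\in\C^*$ and $w\in W$. By (\ref{surfaces}), the rescaled set $Z_I/r_j$ has equation $G_I(q)=(r_jt)^\kappa$. Choose a branch of $t^{\kappa/6}$ near $e$ and put
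$$u=t^{-\kappa/6}u_0(q),\qquad v=t^{-\kappa/3}v_0(q).$$
Then $(t,w,u,v)$ is a holomorphic chart at $e$. It does not depend on $j$, and it is bilipschitz on a small neighborhood of $e$. In this chart $Z_I/r_j$ is the product of a ball in the variables $(t,w)$ with the curve $H(u,v)=\eta_j^6$.

In a tripod, the differences of the $(t,w)$-coordinates are $o(\eta_j^{3/2})$, so the ball can be discarded. Substitute $u=\eta_jU$, $v=\eta_j^2V$, and divide all the distances by $\eta_j$. We obtain the smooth curve
$$M=\{H(U,V)=1\}\subset\C^2,\quad\text{with the metrics}\quad |dU|^2+\eta_j^2|dV|^2 \text{ on }\C^2.$$
Thus $Z_I$ has a tripod at $e$ if and only if there are points $q_j^a=(U_j^a,V_j^a)\in M$, $a=1,2,3$, such that $(\eta_jU_j^a,\eta_j^2V_j^a)\to0$ and, in the $j$-th metric, any two of them have
\begin{equation}\label{reduced}
\text{outer distance } o(\eta_j^{1/2})\qquad\text{and inner distance }\Theta(\eta_j^{1/2}).
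\end{equation}
We regard $M$ as a branched covering of degree three of the $U$-line.

Suppose that $M=\{V^3+U^6=1\}$. Take the three points over $U_j=1+\eta_j^{1/2}$. Their $V$-coordinates are $O(\eta_j^{1/6})$, so their outer distances are $O(\eta_j^{7/6})$. Each of them is joined to $(1,0)$ by a lift of the segment $[1,U_j]$, of length $O(\eta_j^{1/2})$. On the other hand, the covering is trivial over the open disk of center $U_j$ and radius $\eta_j^{1/2}$. So a path between two of the points projects onto a path which leaves this disk, and its length is at least $\eta_j^{1/2}$. This proves (\ref{reduced}).

Suppose now that $M=\{V^3-U^4V=1\}$ and that points $q_j^a$ as above exist. After passing to a subsequence, either $U_j^1\to\infty$ or $q_j^1$ converges in $M$.

In the first case, over the disk $|U-U_j^1|<|U_j^1|/2$ the curve $M$ consists of three disjoint graphs of holomorphic functions which are $O(|U_j^1|^2)$. By Cauchy's estimate, their derivatives are $O(|U_j^1|)$ on the unit disk around $U_j^1$. So their slopes there, in the $j$-th metric, are $O(\eta_j|U_j^1|)=o(1)$. The three points lie on the same graph, because their inner distances tend to $0$. Their inner and outer distances are then comparable, which contradicts (\ref{reduced}).

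In the second case, let $q$ be the limit of $q_j^1$. The polynomial $V^3-U^4V-1$ never has a triple root in $V$, since its roots have sum $0$ and product $1$. So the component $\Omega$ containing $q$ of the preimage of a small disk around $U(q)$ has a coordinate $\zeta$ with $U=U(q)+\zeta^m$ and $m\in\{1,2\}$. For large $j$ the three points lie in $\Omega$, again because their inner distances tend to $0$.

For $a=2,3$, lift the segment $[U_j^a,U_j^1]$ to a path in $\Omega$ starting at $q_j^a$. The function $|U-U(q)|^{1/m-1}$ has bounded integral over the segments of the disk. So the variation of $\zeta$ along the lift is bounded, and hence so is that of $V$. The lift therefore has length $o(\eta_j^{1/2})+O(\eta_j)=o(\eta_j^{1/2})$. But $\Omega$ has at most two points over $U_j^1$. So among $q_j^1$ and the endpoints of the two lifts, two points coincide. Hence two of the $q_j^a$ are at inner distance $o(\eta_j^{1/2})$, which contradicts (\ref{reduced}).
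\end{proof}

\section{Ambient Lipschitz geometry determines the position of the markers}\label{ambient}

We now combine Lemmas \ref{cubic} and \ref{detect}. The link between them is the rescaling argument by which Sampaio \cite{Sampaio} proved the bilipschitz invariance of tangent cones; see \cite{FS} for its version at infinity.

\begin{proof}[Proof of (\ref{amb}) of Theorems \ref{local} and \ref{infinity}]
We keep the notation of Section \ref{tripods}. Let $\Phi$ be an ambient bilipschitz map sending $Z_I$ to $Z_J$, at the origin or at infinity. We must show that $I=J$.

By the Arzel\`a--Ascoli theorem, we can choose the sequence $(r_j)$ so that the maps $\Phi_j(p)=\Phi(r_jp)/r_j$ and their inverses converge uniformly on compact subsets of $\C^n\setminus\{0\}$. The limit $\Phi_0$ extends to a bilipschitz homeomorphism of $\C^n$ fixing $0$. The set $Z_I/r_j$ is the zero set of $g_I-r_jz^{d+1}$ or of $g_I-r_j^{-d}$, and these polynomials tend to $g_I$. By Hurwitz's theorem, the limits of the convergent sequences $p_j\in Z_I/r_j$ are exactly the points of $K(C_I)\times W$. Therefore
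$$\Phi_0(K(C_I)\times W)=K(C_J)\times W.$$

We first follow the components and the singular points. The set $K(C_I)\times W$ is a manifold at its points lying over smooth points of $C_I$. Over a singular point it has at least two smooth sheets, so it is not a topological manifold there, by invariance of domain. Neither is it one along $\{0\}\times W$, which lies in the closure of such points. The closures of the connected components of the manifold part are thus the sets $K(D)\times W$, where $D$ is a component of $C_I$, and the intersection of all of them is $\{0\}\times W$.

It follows that $\Phi_0$ preserves $\{0\}\times W$ and induces bijections $D\mapsto D'$ between the components and $P\mapsto P'$ between the singular points of $C_I$ and $C_J$. They preserve incidence and satisfy
$$\Phi_0(K(D)\times W)=K(D')\times W,\qquad \Phi_0(K(P)\times W)=K(P')\times W.$$
They also preserve degrees, because the fundamental group of $K(D)\setminus\{0\}$ is trivial for a line, of order two for a conic, and infinite for a smooth cubic.

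The components meeting $E_k$ in a single point are exactly the four lines $L_{k,i}$. So the bijection permutes the copies $A_k$. The points lying on three lines are the points $O_k$, $k<r$, and $O_k$ lies on two lines of $A_k$ and on one line of $A_{k+1}$. So the permutation of the copies preserves the successor relation on $\{1,\dots,r\}$, and it is the identity.

The points lying on a line and two conics are the points $P_{k,i}$. Hence both pairs $\{L_{k,3},L_{k,4}\}$ and $\{L_{k,1},L_{k,2}\}$ are preserved. If we had $L_{k,3}'=L_{k,4}$, then $\Phi_0$ would identify the two restriction maps of Lemma \ref{cubic} for the copy $A_k$, since the factor $W$ is contractible. This is impossible, as only one of them is injective. We conclude that
\begin{equation}\label{fixed}
P_{k,4}'=P_{k,4}\qquad\text{for } k=1,\dots,r.
\end{equation}

Now let $k\in I$ and take $e\in(K(P_{k,4})\setminus\{0\})\times W$. The point $P_{k,4}$ is equianharmonic on $C_I$, so $Z_I$ has a tripod $(p_j^a)$ at $e$ by Lemma \ref{detect}. The map $\Phi$ changes distances and lengths of paths by bounded factors, and
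$$\Phi(p_j^a)/r_j=\Phi_j(p_j^a/r_j)\longrightarrow\Phi_0(e).$$
So $(\Phi(p_j^a))$ is a tripod of $Z_J$ at $\Phi_0(e)$. By (\ref{fixed}), this point lies in $(K(P_{k,4})\setminus\{0\})\times W$. Lemma \ref{detect} then shows that $P_{k,4}$ is equianharmonic on $C_J$, that is, $k\in J$. Thus $I\subset J$, and the same argument for $\Phi^{-1}$ gives $I=J$.
\end{proof}

\begin{remark}\label{finite}
In the real setting of \cite{BG}, infinitely many ambient Lipschitz geometries can share the same outer geometry and embedded topological type. This cannot happen for isolated complex hypersurface singularities. Indeed, the embedded topological type determines the Milnor number $\mu$, a germ with Milnor number $\mu$ is analytically equivalent to its Taylor polynomial of degree $\mu+1$, and hypersurfaces of bounded degree have finitely many ambient Lipschitz geometries by Mostowski's theorem \cite{Mostowski}. So the finite families of Theorem \ref{local} cannot be replaced by an infinite one.
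\end{remark}

\begin{remark}
For $n\geq4$ the hypersurfaces $X_I\times\C^{n-3}$ are normal, but their singularities are not isolated. We do not know whether there are examples with isolated singularities in these dimensions.
\end{remark}

\end{document}
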